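\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathbf i}
\newcommand{\dd}{\mathbf d}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\tod}{\stackrel{d}{\rightarrow}}
\newcommand{\toP}{\stackrel{P}{\rightarrow}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the asymptotic normality of two-step wavelet-based estimators for mixed Gaussian fractional processes}
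\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y=PX$, where $P$ is an unknown invertible matrix and the entries of $X$ are independent Gaussian fractional processes. Abry, Didier and Li estimate a demixing matrix by jointly diagonalizing two sample wavelet variances, and then estimate the memory parameters by log-regression. We give a short, self-contained proof of the asymptotic normality of both steps. A single operator norm estimate controls fixed scales, coarse scales and the bias. The demixing theorem is obtained in full, with an explicit limit. The memory parameter theorem is false as originally stated. We correct its covariance formula and prove it under one further condition on the scales. This condition is automatic when the memory parameters differ by at most $1/2$, and it is necessary for least squares weights. A small change in the estimator removes it.
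\end{abstract}

\section{Introduction}

Fractional processes are standard models for signals with no characteristic time scale, such as river flows, physiological records and network traffic (e.g., Mandelbrot and Van Ness (1968), Pipiras and Taqqu (2017)). For a single series, the memory parameter can be read off the growth of the wavelet variance across scales, and the resulting estimators are well understood (Veitch and Abry (1999), Bardet (2002), Moulines et al.\ (2007a,b), Roueff and Taqqu (2009); see Gannaz (2020) for multivariate extensions). With several series, each channel may contain several power laws, of which only the steepest is visible at coarse scales (Abry and Didier (2018a,b)).

Abry, Didier and Li (2016), henceforth ADL, study this problem in the model
\begin{equation}\label{e:model}
Y(t)=PX(t),\qquad X(t)=(X_1(t),\dots,X_n(t))^*,\qquad t\in\R .
\end{equation}
The $X_i$ are independent Gaussian fractional processes with memory parameters $d_1\le\dots\le d_n$, and only $Y$ is observed. Given a sample of size $\nu$, their method has two steps.
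\begin{itemize}
\item[$(S1)$] \textbf{Demixing}: find a matrix $\wh B_\nu$ that diagonalizes the sample wavelet variances of $Y$ at two fixed scales.
\item[$(S2)$] \textbf{Regression}: apply univariate wavelet regression to the entries of $\wh B_\nu Y$, at scales $a(\nu)2^j\to\infty$.
\end{itemize}
Their main results are the asymptotic normality of step $(S1)$ (their Theorem 3.2) and of step $(S2)$ (their Theorem 3.3).\footnote{All references to ADL, including the corrections, concern the arXiv text. We have not compared it with the journal version.} Theirs is the only proof we know of. It develops separate limit theories for fixed and for growing scales, with further estimates for spectral radii and for the bias. It then follows the diagonalization algorithm through a polar decomposition, an expansion of a matrix square root and the derivatives of eigenvectors.

In this paper, we give a proof with three ingredients. First, the covariance matrix of the rescaled wavelet coefficients of $X$ lies within $Ca^{-\beta}$ of its scaling limit \emph{in operator norm} (Proposition \ref{p:norm}). This is the only analytic estimate. Read on the diagonal, it bounds the bias. Read on a column, it gives the limiting variances. Read on the whole matrix, it gives normality, at fixed and growing scales at once (Theorem \ref{t:clt}). Second, the output of step $(S1)$ is characterized by two matrix equations, whose linearization can be solved by hand (Theorem \ref{t:demix}). Third, an exact identity compares step $(S2)$ with regression on the hidden process (Theorem \ref{t:memory}). The whole argument is Appendix \ref{a:main}. It uses no lemma of ADL and no limit theorem for dependent variables.

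The demixing theorem is proved at full strength. The memory parameter theorem cannot be, because it is false as printed. Its covariance formula needs correcting (Remark \ref{r:V}). More seriously, step $(S1)$ leaves a multiple of $X_n$ of order $\nu^{-1/2}$ in the estimate of $X_1$, and step $(S2)$ amplifies it by $a(\nu)^{d_n-d_1}$. Under the hypotheses of ADL, the estimator of $d_1$ may even converge to $d_n$. We prove the theorem when $a(\nu)^{4(d_n-d_1)-1}/\nu\to0$. For least squares weights, this is exactly the range in which it holds (Proposition \ref{p:sharp}). A modified estimator has the same limit on the whole range considered by ADL (Proposition \ref{p:repair}).

The tools have precedents. Proposition \ref{p:norm} is a matrix counterpart of the uniform approximation of wavelet spectral densities in Moulines et al.\ (2007a), and its proof is the usual Bessel bound for the translates of a function. The matrix form spares us their between-scale vector processes. Diagonalizing a Gaussian quadratic form is classical, and is also the route of Moulines et al.\ (2007b) and ADL. Step $(S1)$ is a wavelet version of the AMUSE algorithm (Tong et al.\ (1990)). The analysis of such estimators through equivariance and linearized estimating equations comes from the source separation literature (Ilmonen et al.\ (2010), Miettinen et al.\ (2012), Lietz\'en et al.\ (2020)). Restrictions caused by first-step errors are familiar in fractional cointegration (Velasco (2003), Chen and Hurvich (2006)).

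Section \ref{s:prelim} fixes the assumptions. Section \ref{s:cont} states the main results, and Section \ref{s:disc} carries them over to discrete time. The proofs are given in the appendices.

\section{Preliminaries}\label{s:prelim}

We write $A^*$ for the transpose, $\|\cdot\|$ for the Euclidean or operator norm, and $\wh f(x)=\int f(t)e^{-\ii tx}dt$. The set of matrices $\diag(\pm1,\dots,\pm1)$ is $\mathcal I$, and $a^{\dd}=\diag(a^{d_1},\dots,a^{d_n})$. All octaves $j$ lie in a fixed set $\{0,\dots,J\}$. Constants $C$ may depend on the model, the wavelet and $J$, but not on $a$ or $\nu$. Estimators may be defined arbitrarily on events whose probability tends to zero.

\subsection{Assumptions}

The following conditions are in force throughout.

\medskip
\noindent{\sc Assumption $(A1)$}: the $X_i$ are independent, real, centered Gaussian processes, none identically zero. For integers $N_i\ge0$ with $N_i-\frac12\le d_i<N_i+\frac12$,
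\begin{equation}\label{e:harm}
X_i(t)=\begin{cases}
\displaystyle\int_\R\frac{e^{\ii tx}-\sum_{m<N_i}(\ii tx)^m/m!}{(\ii x)^{N_i}}\,|x|^{N_i-d_i}g_i(x)\,\wt B_i(dx),&N_i\ge1,\\[3mm]
\displaystyle\int_\R e^{\ii tx}\,\frac{e^{\ii x}-1}{\ii x}\,|x|^{-d_i}g_i(x)\,\wt B_i(dx),&N_i=0,
\end{cases}
\end{equation}
where $\wt B_i$ is a Hermitian Gaussian measure with $\E|\wt B_i(dx)|^2=dx$.

\medskip
\noindent{\sc Assumption $(A2)$}: $P$ is a real invertible matrix.

\medskip
\noindent{\sc Assumption $(A3)$}: each $g_i$ is bounded, and $|g_i(x)|^2=|g_i(0)|^2+O(|x|^\beta)$ as $x\to0$. Here $0<\beta\le2$ and $\beta+1<2d_1+2\alpha$, with $\alpha$ as below.

\medskip
\noindent{\sc Assumptions $(W1$--$3)$}: the wavelet $\psi$ is real and compactly supported, $\int\psi^2=1$, it has $N_\psi\ge N_n+1$ vanishing moments, and $|\wh\psi(x)|\le C(1+|x|)^{-\alpha}$ for some $\alpha>1$.

\begin{remark}
These are the assumptions of ADL, except that we allow $\beta\le1$, do not normalize $P$, and allow ties among the $d_i$. Their extension to equal memory parameters is therefore included.
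\end{remark}

Put $\gamma_i(x)=|g_i(x)|^2$ if $N_i\ge1$, and $\gamma_i(x)=|g_i(x)|^2\big(\frac{\sin(x/2)}{x/2}\big)^2$ if $N_i=0$. Since $\beta\le2$, $\wh\psi(x)=O(|x|^{N_\psi})$ and $N_\psi>d_i$, the assumptions give, for all $x\neq 0$,
\begin{equation}\label{e:bounds}
\gamma_i(x)\le C,\qquad|\gamma_i(x)-\gamma_i(0)|\le C|x|^\beta,\qquad|\wh\psi(x)|\,|x|^{-d_i}\le C(1+|x|)^{-\alpha-d_1}.
\end{equation}

\section{Wavelet-based estimation: continuous time}\label{s:cont}

\subsection{Wavelet analysis at fixed and coarse scales}\label{s:wave}

The wavelet coefficients and the sample wavelet variance of $Y$ at scale $s$ are
\[
D(s,k)=s^{-1/2}\int_\R\psi(t/s-k)Y(t)\,dt,\qquad
W(s)=\frac1{\lfloor\nu/s\rfloor}\sum_{k=1}^{\lfloor\nu/s\rfloor}D(s,k)D(s,k)^*.
\]
A subscript indicates the same quantities for another process, so that $W=PW_XP^*$. For $a\in\{1,2,4,\dots\}$, define
\[
\xi(j,k)=a^{-\dd}D_X(a2^j,k),\qquad S_j=a^{-\dd}\,W_X(a2^j)\,a^{-\dd}.
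\]
Insert \eqref{e:harm} into the wavelet transform and exchange the integrals.\footnote{For $N_i=0$ the modulus of the kernel in \eqref{e:harm} does not depend on $t$. For $N_i\ge1$ and bounded $t$ it is at most $C(1+|x|)^{-1}|x|^{N_i-d_i}|g_i(x)|$. This function is square integrable; at $d_i=N_i-\frac12$, that is the condition for $X_i$ to exist. So the transform exists in mean square and the exchange is valid.} The vanishing moments remove the polynomial. With $u_j(x)=2^{j/2}\wh\psi(2^jx)$, the substitution $x\mapsto x/a$ shows that $\E\,\xi_i(j,k)\xi_i(j',k')$ equals
\begin{equation}\label{e:cov}
r_i^a(j,k;j',k')=\int_\R e^{\ii(2^jk-2^{j'}k')x}\,\overline{u_j(x)}\,u_{j'}(x)\,|x|^{-2d_i}\gamma_i(x/a)\,dx.
\end{equation}
Formula \eqref{e:cov} also makes sense for $a=\infty$, with $\gamma_i(x/\infty)=\gamma_i(0)$. Let $\Gamma_i^a$ be the real symmetric matrix with entries \eqref{e:cov}, indexed by $\{0,\dots,J\}\times\Z$.

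\begin{proposition}\label{p:norm}
As operators on $\ell^2$, $\ \|\Gamma_i^a\|\le C$ and $\|\Gamma_i^a-\Gamma_i^\infty\|\le Ca^{-\beta}$.
\end{proposition}

The diagonal entries give the bias. With $\kappa(d)=\int_\R|\wh\psi(x)|^2|x|^{-2d}dx$,
\begin{equation}\label{e:bias}
\E S_j=\diag(c_12^{2jd_1},\dots,c_n2^{2jd_n})+O(a^{-\beta}),\qquad c_i=|g_i(0)|^2\kappa(d_i).
\end{equation}

\begin{theorem}\label{t:clt}
Let either $a\equiv1$ or $a=a(\nu)\to\infty$. Put $b=\lim a\in\{1,\infty\}$, and suppose that $T:=\nu/a\to\infty$. Then
\[
\big(\sqrt T\,(S_j-\E S_j)\big)_{0\le j\le J}\tod(G_j)_{0\le j\le J},
\]
where the $G_j$ are jointly Gaussian, centered, symmetric matrices. The vectors $(G_{j,il})_j$, $i\le l$, are independent, and
\begin{equation}\label{e:G}
\Cov(G_{j,il},G_{j',il})=(1+\delta_{il})\,2^j\sum_{k\in\Z}r_i^b(j,k;j',0)\,r_l^b(j,k;j',0),\qquad j\le j'.
\end{equation}
\end{theorem}

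For $a\equiv1$, this gives $\sqrt\nu\,(W(2^j)-\E W(2^j))\tod PG_jP^*$ jointly in $j$, which is the fixed-scale limit theorem of ADL.

\subsection{Wavelet-based demixing (step $(S1)$)}

The exact joint diagonalization (EJD) algorithm takes a positive definite $C_0$ and a symmetric $C_1$. It returns $QC_0^{-1/2}$, where $Q$ is any orthogonal matrix that makes $QC_0^{-1/2}C_1C_0^{-1/2}Q^*$ diagonal.

Fix octaves $J_1<J_2$. The matrices $\Sigma_j=\E W_X(2^j)$ are diagonal; ADL write them as $\diag(2^{2jd_i})\mathcal E(2^j)$. They are positive definite by \eqref{e:cov}, since $\wh\psi$ is analytic and so has isolated zeros. Set
\[
\Sigma_{J_1}=\diag(\sigma_1^2,\dots,\sigma_n^2),\qquad
\Lambda=\Sigma_{J_1}^{-1}\Sigma_{J_2}=\diag(\lambda_1,\dots,\lambda_n),\qquad B=\Sigma_{J_1}^{-1/2}P^{-1},
\]
with $\sigma_i>0$. As in ADL, the octaves are chosen so that
\begin{equation}\label{e:distinct}
\lambda_1,\dots,\lambda_n\ \text{are pairwise distinct.}
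\end{equation}
The eigenvalues in EJD are listed in the same relative order as $\lambda_1,\dots,\lambda_n$. This convention, which ADL adopt in their proof, only labels the sources: another order would permute the rows of the output.

\begin{definition}
The demixing estimator $\wh B_\nu$ is an output of EJD for $C_0=W(2^{J_1})$ and $C_1=W(2^{J_2})$.
\end{definition}

\begin{theorem}\label{t:demix}
Assume \eqref{e:distinct}.
\begin{itemize}
\item[$(i)$] The set of outputs of EJD for $C_0=\E W(2^{J_1})$, $C_1=\E W(2^{J_2})$ is $\{\Pi B:\Pi\in\mathcal I\}$.
\item[$(ii)$] For each $\Pi\in\mathcal I$, the outputs $\wh B_\nu$ can be chosen so that $\wh B_\nu\toP\Pi B$.
\item[$(iii)$] Any such sequence satisfies $\sqrt\nu\,(\wh B_\nu-\Pi B)\tod\Pi UB$. Here $U$ is the centered Gaussian matrix
\begin{equation}\label{e:U}
U_{ii}=-\frac{G_{J_1,ii}}{2\sigma_i^2},\qquad
U_{il}=\frac{G_{J_2,il}-\lambda_iG_{J_1,il}}{(\lambda_i-\lambda_l)\,\sigma_i\sigma_l}\quad(i\ne l),
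\end{equation}
and the $G_j$ are those of Theorem \ref{t:clt} with $b=1$.
\end{itemize}
\end{theorem}

\subsection{Estimation of the memory parameters (step $(S2)$)}\label{s:memory}

Following ADL, let $a=a(\nu)$ be a dyadic sequence with
\begin{equation}\label{e:scale}
\frac a\nu+\frac\nu{a^{1+2\beta}}\to0 .
\end{equation}

\begin{definition}
Let $\wh X=\wh B_\nu Y$. For each $i$, take weights $\mathbf w^i=(w_j^i)_{0\le j\le J}$ with $\sum_jw_j^i=0$ and $2\sum_jjw_j^i=1$; unused octaves have weight zero. The estimator of $d_i$ is
\begin{equation}\label{e:dhat}
\wh d_i=\sum_jw_j^i\log_2W_{\wh X}(a2^j)_{ii}.
\end{equation}
\end{definition}

We require $g_i(0)\ne0$, as ADL do tacitly; otherwise $d_i$ is not the scaling exponent of $X_i$. Write $\Delta=d_n-d_1$.

\begin{theorem}\label{t:memory}
Assume \eqref{e:distinct}, \eqref{e:scale} and $g_i(0)\ne0$ for all $i$. Assume also that
\begin{equation}\label{e:leak}
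a^{4\Delta-1}/\nu\to0,
\end{equation}
which follows from \eqref{e:scale} if $\Delta\le\frac12$. Then
\begin{equation}\label{e:dlimit}
\sqrt{\nu/a}\;(\wh d_i-d_i)_{1\le i\le n}\tod\mathcal N\Big(0,\ \diag\big((\mathbf w^i)^*V(d_i)\mathbf w^i\big)_{1\le i\le n}\Big).
\end{equation}
The symmetric matrix $V(d)$ is given, for $j\le j'$ and $q=2^{j'-j}$, by
\begin{equation}\label{e:V}
V_{jj'}(d)=\frac{2^{j+1}q^{1-2d}}{(\kappa(d)\ln2)^2}\sum_{k\in\Z}\Big(\int_\R e^{\ii kx}h_q(x)\,dx\Big)^2,\qquad h_q(x)=\overline{\wh\psi(x)}\,\wh\psi(qx)\,|x|^{-2d}.
\end{equation}
\end{theorem}

\begin{remark}\label{r:V}
By Parseval's identity, the series in \eqref{e:V} equals $2\pi\int_{-\pi}^\pi|\sum_{p}h_q(x+2\pi p)|^2dx$. The formula printed in ADL has $2\pi\int_\R|h_q|^2$ in its place, and lacks a factor $2^{j+j'}/(\ln2)^2$. As a check, take $d=0$ and an orthonormal wavelet. The limiting coefficients are then i.i.d., so the chi-square law gives $V_{jj}=2^{j+1}/(\ln2)^2$. This agrees with \eqref{e:V}, whereas the printed formula gives at most $2^{1-j}$.
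\end{remark}

\subsection{On the case of widely separated memory parameters}\label{s:wide}

The results of this section are not used in the proofs of the theorems above. The first shows that \eqref{e:leak} cannot be dropped. Say that $\mathbf w$ is of \emph{least squares type} if, for some real $j_0$, $(j-j_0)w_j\ge0$ for all $j$. Ordinary and weighted least squares have this property.

\begin{proposition}\label{p:sharp}
Assume the hypotheses of Theorem \ref{t:memory} other than \eqref{e:leak}.
\begin{itemize}
\item[$(i)$] If $a^{2\Delta}/\nu\to\infty$, then $\wh d_1\toP d_n$, whatever the weights.
\item[$(ii)$] If \eqref{e:leak} fails and $\mathbf w^1$ is of least squares type, then $\sqrt{\nu/a}\,(\wh d_1-d_1)$ does not converge to a centered Gaussian law.
\end{itemize}
\end{proposition}

\begin{example}
Whenever $\Delta>\frac12$, the sequence $a=2^{\lfloor\theta\log_2\nu\rfloor}$, with $\theta<1$ close to $1$, satisfies \eqref{e:scale} and falls under $(i)$. Take, in continuous time, the model that ADL simulate: four fractional Brownian motions with Hurst exponents $0.2$, $0.4$, $0.6$, $0.8$. Here $\beta=2$, $\lambda_i=2^{2(J_2-J_1)d_i}$ and $\Delta=0.6$. For $\theta=0.9$ all their hypotheses hold, but the estimator of the exponent $0.2$ converges to $0.8$.
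\end{example}

The defect can be removed by regressing the wavelet coefficients of $\wh X_i$ on those of $\wh X_{i+1},\dots,\wh X_n$ at each scale. The residual variance is $m_i(s)/m_{i+1}(s)$, where $m_i(s)=\det\big(W_{\wh X}(s)_{ll'}\big)_{l,l'\ge i}$ and $m_{n+1}=1$.

\begin{proposition}\label{p:repair}
Replace $W_{\wh X}(a2^j)_{ii}$ by $m_i(a2^j)/m_{i+1}(a2^j)$ in \eqref{e:dhat}. Then Theorem \ref{t:memory} holds without \eqref{e:leak}.
\end{proposition}

This estimator uses the labelling of the sources by increasing $d_i$. Sorting the eigenvalues in EJD provides that labelling when $\lambda_1<\dots<\lambda_n$. By \eqref{e:bias}, this is the case if the $d_i$ are distinct and $J_1$ is large.

\section{Wavelet-based estimation: discrete time}\label{s:disc}

When $Y$ is observed at the integers, the coefficients are computed from the interpolation $\sum_{m\in\Z}Y(m)\varphi(t-m)$ in place of $Y(t)$.

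\medskip
\noindent{\sc Assumption $(W4)$}: $\varphi\in L^2(\R)$ is real and compactly supported, $\wh\varphi(0)=1$, and $\sum_kk^m\varphi(\cdot-k)$ is a polynomial of degree $m$ for $0\le m<N_\psi$.

\medskip
The last condition is used in its Strang--Fix form (Cohen (2003), Theorem 2.8.1; see Moulines et al.\ (2007a), Section 3):
\begin{equation}\label{e:SF}
\sup_{p\in\Z\setminus\{0\}}|\wh\varphi(x+2\pi p)|\le C|x|^{N_\psi}.
\end{equation}
Let $\beta_*$ be the least of $\beta$, the numbers $2d_i$ with $N_i\ge1$, and the numbers $2d_i+2$ with $N_i=0$. For finite $a$, define $r_i^a$, $\Sigma_j$, $\Lambda$ and the estimators from the new coefficients. Leave $r_i^\infty$ and $V$ unchanged.

\begin{theorem}\label{t:disc}
Assume $(W4)$, that $\Sigma_{J_1}$ is invertible, and that no $d_i$ equals $\pm\frac12$. Then Propositions \ref{p:norm} and \ref{p:repair} and Theorems \ref{t:clt}--\ref{t:memory} hold in discrete time, with $\beta_*$ in place of $\beta$.
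\end{theorem}

\begin{remark}
The hypotheses differ from the discrete time ones of ADL in two further ways. We exclude $d_i=\pm\frac12$, where the aliased part of the spectrum need not be bounded. We also compute $\beta_*$ from all the $d_i$ rather than from $d_1$, since each entry has its own aliasing term.
\end{remark}

\appendix

\section{Proofs: Sections \ref{s:wave}--\ref{s:memory}}\label{a:main}

\noindent{\sc Proof of Proposition \ref{p:norm}}: Let $\Gamma$ be a real symmetric matrix with entries $\int e^{\ii(2^jk-2^{j'}k')x}\phi_{jj'}(x)dx$. We claim that, for fixed $\eta>1$,
\begin{equation}\label{e:bessel}
|\phi_{jj'}(x)|\le\varepsilon(1+|x|)^{-\eta}\ \text{ for all }j,j',x\qquad\Longrightarrow\qquad\|\Gamma\|\le C\varepsilon .
\end{equation}
For a finitely supported real vector $z$, put $p_j(x)=\sum_kz_{jk}e^{\ii2^jkx}$. The integral of $|p_j|^2$ over any interval of length $2\pi$ is $2\pi\sum_kz_{jk}^2$. Cutting $\R$ into such intervals gives
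\[
|z^*\Gamma z|=\Big|\sum_{j,j'}\int p_j\overline{p_{j'}}\,\phi_{jj'}\Big|\le(J+1)\,\varepsilon\sum_j\int\frac{|p_j(x)|^2}{(1+|x|)^{\eta}}\,dx\le C\varepsilon\|z\|^2,
\]
which proves the claim. Take $\eta=2\alpha+2d_1-\beta$, which exceeds $1$ by $(A3)$. By \eqref{e:bounds} and \eqref{e:cov}, the claim applies to $\Gamma_i^a$ with $\varepsilon=C$, and to $\Gamma_i^a-\Gamma_i^\infty$ with $\varepsilon=Ca^{-\beta}$. \hfill$\Box$

\bigskip
\noindent{\sc Proof of Theorem \ref{t:clt}}: We first show that the covariances converge. By the Isserlis formula and the independence of the $X_i$, the entries $S_{j,il}$ and $S_{j',i'l'}$ are uncorrelated unless $\{i,l\}=\{i',l'\}$. Let $j\le j'$, $q=2^{j'-j}$ and $K_j=\lfloor T/2^j\rfloor$. Since $r_i^a(j,k+qk';j',k')=r_i^a(j,k;j',0)$, the same formula gives
\begin{equation}\label{e:finitecov}
T\Cov(S_{j,il},S_{j',il})=(1+\delta_{il})\frac T{K_j}\sum_{k\in\Z}\theta_\nu(k)\,r_i^a(j,k;j',0)\,r_l^a(j,k;j',0).
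\end{equation}
Here $\theta_\nu(k)\in[0,1]$ is the proportion of $k'\in\{1,\dots,K_{j'}\}$ with $1\le k+qk'\le K_j$. As $qK_{j'}\le K_j$, at most $|k|$ values of $k'$ fail this condition, so $\theta_\nu(k)\to1$. The sequence $r_i^a(j,\cdot\,;j',0)$ is part of a column of $\Gamma_i^a$. By Proposition \ref{p:norm}, it converges in $\ell^2$ to $r_i^b(j,\cdot\,;j',0)$. Hence the products $r_i^ar_l^a$ converge in $\ell^1$, and \eqref{e:finitecov} tends to \eqref{e:G}.

Now fix symmetric matrices $A_j$, and let $Z=\sqrt T\sum_j\tr(A_jS_j)$. We have just shown that $\Var Z\to\sigma^2:=\Var\sum_j\tr(A_jG_j)$. Stack the $\xi(j,k)$, $1\le k\le K_j$, into a Gaussian vector $\xi$ with covariance $\Gamma$. Then $Z=\xi^*A\xi$, where $A$ is block diagonal with blocks $\sqrt TA_j/K_j$. Thus $\|A\|=O(T^{-1/2})$, while $\|\Gamma\|\le C$ by Proposition \ref{p:norm}. The eigenvalues $\mu_p$ of $\Gamma^{1/2}A\Gamma^{1/2}$ therefore satisfy $\max_p|\mu_p|\to0$. Moreover, $Z$ has the law of $\sum_p\mu_p\zeta_p^2$ with $\zeta_p$ i.i.d.\ standard normal, so $2\sum_p\mu_p^2\to\sigma^2$. For fixed $t$,
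\[
\E e^{\ii t(Z-\E Z)}=\prod_p\frac{e^{-\ii t\mu_p}}{(1-2\ii t\mu_p)^{1/2}}=\exp\Big\{-t^2\sum_p\mu_p^2+O\Big(\sum_p|\mu_p|^3\Big)\Big\}\to e^{-t^2\sigma^2/2}.
\]
The Cram\'er--Wold device completes the proof. \hfill$\Box$

\bigskip
\noindent{\sc Proof of Theorem \ref{t:demix}}: A matrix $R$ is an output of EJD if and only if
\begin{equation}\label{e:EJD}
RC_0R^*=I,\qquad RC_1R^*\ \text{is diagonal},
\end{equation}
with the diagonal in the agreed order. Indeed, the first equation says that $Q=RC_0^{1/2}$ is orthogonal. If the diagonal entries are distinct, the rows of $Q$ are unit eigenvectors for simple eigenvalues, so the set of outputs is $\mathcal IR$. Since $B\,\E W(2^{J_1})B^*=I$ and $B\,\E W(2^{J_2})B^*=\Lambda$, this proves $(i)$.

For $A$ invertible and $L$ diagonal, consider the pair of symmetric matrices
\[
\Phi(A,L)=\big(A^{-1}(A^{-1})^*,\ A^{-1}L(A^{-1})^*\big).
\]
This is a smooth map between spaces of dimension $n^2+n$, and $\Phi(I,\Lambda)=(I,\Lambda)$. Its differential there sends $(\dot A,\dot L)$ to $(E,F)=(-\dot A-\dot A^*,\ \dot L-\dot A\Lambda-\Lambda\dot A^*)$. By \eqref{e:distinct}, these equations have the unique solution
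\begin{equation}\label{e:inverse}
\dot A_{ii}=-\tfrac12E_{ii},\qquad\dot A_{il}=\frac{F_{il}-\lambda_iE_{il}}{\lambda_i-\lambda_l}\quad(i\ne l),\qquad\dot L_{ii}=F_{ii}-\lambda_iE_{ii}.
\end{equation}
So $\Phi$ has a smooth inverse near $(I,\Lambda)$.

By Theorem \ref{t:clt} with $a\equiv1$, the pair $\big(BW(2^{J_1})B^*,BW(2^{J_2})B^*\big)$ tends to $(I,\Lambda)$. Its deviation, multiplied by $\sqrt\nu$, converges in law to $\big(\Sigma_{J_1}^{-1/2}G_{j}\Sigma_{J_1}^{-1/2}\big)_{j=J_1,J_2}$. Let $(\wh A,\wh L)$ be the image of this pair under the local inverse. The delta method and \eqref{e:inverse} give $\sqrt\nu(\wh A-I)\tod U$ and $\wh L\toP\Lambda$. By construction, $R=\wh AB$ solves \eqref{e:EJD} for the sample matrices, with diagonal $\wh L$. Hence, with probability tending to one, the set of outputs is $\mathcal I\wh AB$. The choice $\wh B_\nu=\Pi\wh AB$ satisfies $(ii)$ and $(iii)$. Any other sequence of outputs tending to $\Pi B$ coincides with it with probability tending to one. \hfill$\Box$

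\bigskip
\noindent{\sc Proof of Theorem \ref{t:memory}}: By \eqref{e:scale}, $a\to\infty$, $T\to\infty$ and $\sqrt Ta^{-\beta}\to0$. Theorem \ref{t:clt} with $b=\infty$ and \eqref{e:bias} then give, jointly in $j$,
\begin{equation}\label{e:Slimit}
\sqrt T\big(S_j-\diag(c_12^{2jd_1},\dots,c_n2^{2jd_n})\big)\tod G_j .
\end{equation}
Let $d_i^\circ=\sum_jw_j^i\log_2S_{j,ii}$, the estimator one would use if $X$ were observed. Since $\sum_jw_j^i\log_2(c_i2^{2jd_i})=d_i$, the delta method gives, jointly in $i$,
\[
\sqrt T(d_i^\circ-d_i)\tod\sum_j\frac{w_j^i\,G_{j,ii}}{c_i2^{2jd_i}\ln2}.
\]
These limits are independent. By \eqref{e:cov}, $r_i^\infty(j,k;j',0)=\gamma_i(0)q^{1/2}2^{2jd_i}\int e^{\ii kx}h_q(x)dx$, with $d=d_i$ in $h_q$. Thus \eqref{e:G} shows that their law is the one in \eqref{e:dlimit}.

It remains to compare $\wh d_i$ with $d_i^\circ$. The signs of the rows of $\wh B_\nu$ do not affect $\wh d_i$, so take $\Pi=I$. By Theorem \ref{t:demix},
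\begin{equation}\label{e:M}
W_{\wh X}(a2^j)=(Ma^{\dd})S_j(Ma^{\dd})^*,\qquad M:=\wh B_\nu P=\Sigma_{J_1}^{-1/2}+O_P(\nu^{-1/2}).
\end{equation}
Row $i$ of $Ma^{\dd}$ is $M_{ii}a^{d_i}(e_i+v)^*$, where $e_i$ is the $i$-th basis vector, $v_i=0$, and $v_l=a^{d_l-d_i}M_{il}/M_{ii}$ for $l\ne i$. The scalar factor does not depend on $j$, and the weights sum to zero. Hence
\begin{equation}\label{e:identity}
\wh d_i-d_i^\circ=\sum_jw_j^i\log_2\Big(1+\frac{2v^*S_je_i+v^*S_jv}{S_{j,ii}}\Big).
\end{equation}
Put $\rho=a^{2\Delta}/\nu$, so that $\|v\|^2=O_P(\rho)$. By \eqref{e:Slimit}, $S_{j,ii}$ has a positive limit and the off-diagonal entries of $S_j$ are $O_P(T^{-1/2})$. Therefore
\begin{equation}\label{e:orders}
v^*S_je_i=O_P\big(\sqrt{\rho/T}\big),\qquad v^*S_jv=O_P(\rho).
\end{equation}
Condition \eqref{e:leak} says that $T\rho^2\to0$. So both terms are $o_P(T^{-1/2})$, and so is $\wh d_i-d_i^\circ$. \hfill$\Box$

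\section{Proofs: Section \ref{s:wide}}

\noindent{\sc Proof of Proposition \ref{p:sharp}}: We first check that $U_{1n}$ in \eqref{e:U} is nondegenerate. Let $f_i(x)=|x|^{-2d_i}\gamma_i(x)$. For $j\in\{J_1,J_2\}$ and $\omega\in2\pi2^{-J_2}\Z$, put
\[
t_j(x,\omega)=\overline{u_j(x)}\,u_j(x+\omega)\,\mathbf 1\{2^j\omega\in2\pi\Z\}.
\]
For $j\le j'$, the numbers $r_i^1(j,k;j',0)$ are the unnormalized Fourier coefficients of the $2\pi2^{-j}$-periodization of $\overline{u_j}u_{j'}f_i$. This periodization is bounded, by \eqref{e:bounds}. Parseval's identity turns \eqref{e:G}, with $b=1$, into
\[
\Cov(G_{j,1n},G_{j',1n})=2\pi\sum_\omega\int_\R t_j(x,\omega)\overline{t_{j'}(x,\omega)}\,f_1(x)f_n(x+\omega)\,dx .
\]
The right side is an inner product of $t_j$ and $t_{j'}$. Keeping only $\omega=0$ in the squared norm of $t_{J_2}-\lambda_1t_{J_1}$, we obtain
\[
\Var(G_{J_2,1n}-\lambda_1G_{J_1,1n})\ge2\pi\int_\R\big(|u_{J_2}|^2-\lambda_1|u_{J_1}|^2\big)^2f_1f_n\,dx .
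\]
Suppose this integral vanished. Since $f_1f_n>0$ on a punctured neighborhood of $0$, we would have $|u_{J_2}|^2=\lambda_1|u_{J_1}|^2$ near $0$. The $m$-th Taylor coefficient of the real analytic function $|\wh\psi|^2$ could then be nonzero only if $2^{(m+1)(J_2-J_1)}=\lambda_1$. So $|\wh\psi|^2$ would be a monomial, contradicting $\int|\wh\psi|^2=2\pi$. Hence $U_{1n}\ne0$ a.s.

Now use \eqref{e:identity} with $i=1$. In case $(ii)$, pass to a subsequence along which $\sqrt T\rho\to\tau\in(0,\infty]$ and $\rho\to\rho_*\in[0,\infty]$. In case $(i)$, this holds along the whole sequence, with $\tau=\rho_*=\infty$. In both cases $\Delta>0$. By Theorem \ref{t:demix}, the vector $v/\sqrt\rho$ converges in law. The $l$-th entry of its limit is $U_{1l}\sigma_1/\sigma_l$ if $d_l=d_n$, and $0$ otherwise. Thus
\[
\chi_\nu:=\frac1{c_1\rho}\sum_{l:\,d_l=d_n}c_lv_l^2\tod\chi,\qquad\chi>0\ \text{a.s.},\quad\E\chi<\infty .
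\]
Since $T\rho\to\infty$, the first term in \eqref{e:orders} is $o_P(\rho)$. By \eqref{e:Slimit} and \eqref{e:identity},
\begin{equation}\label{e:leakterm}
\wh d_1-d_1^\circ=\sum_jw_j^1\log_2\Big(1+\rho\,\{\chi_\nu2^{2j\Delta}+o_P(1)\}\Big).
\end{equation}
Recall that $\sqrt T(d_1^\circ-d_1)$ has a centered Gaussian limit, whether or not \eqref{e:leak} holds.

If $\rho_*=\infty$, subtract $\log_2\rho$ from each logarithm. Then \eqref{e:leakterm} tends to $\sum_jw_j^1\log_2(\chi2^{2j\Delta})=\Delta$. This proves $(i)$, and also $(ii)$ in this case.

For weights of least squares type and any strictly increasing $f$, we have $\sum_jw_j^1f(j)=\sum_jw_j^1(f(j)-f(j_0))>0$. If $0<\rho_*<\infty$, it follows that \eqref{e:leakterm} has an a.s.\ positive limit in law, so $\wh d_1$ is inconsistent. If $\rho_*=0$, then $(\wh d_1-d_1^\circ)/\rho\tod c\chi$, where $c=\sum_jw_j^12^{2j\Delta}/\ln2>0$. For $\tau=\infty$, this gives $\sqrt T(\wh d_1-d_1)\toP+\infty$. For $\tau<\infty$, any weak limit point of $\sqrt T(\wh d_1-d_1)$ is the law of a centered Gaussian variable plus $\tau c\chi$, and so has positive mean. \hfill$\Box$

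\bigskip
\noindent{\sc Proof of Proposition \ref{p:repair}}: Near an invertible diagonal matrix, Gaussian elimination from the last row upward gives a smooth factorization $M=HL$. Here $H$ is upper triangular, and $L$ is lower triangular with unit diagonal. By \eqref{e:M}, $L=I+O_P(\nu^{-1/2})$. The matrix $\wt L=a^{-\dd}La^{\dd}$ has entries $L_{il}a^{d_l-d_i}$, and $d_l\le d_i$ for $l\le i$. So $\wt L=I+O_P(\nu^{-1/2})$ as well, and
\[
W_{\wh X}(a2^j)=(Ha^{\dd})\,\wt S_j\,(Ha^{\dd})^*,\qquad\wt S_j=\wt LS_j\wt L^*=S_j+O_P(\nu^{-1/2}).
\]
As $Ha^{\dd}$ is upper triangular, $m_i(a2^j)$ equals $\det(\wt S_{j,ll'})_{l,l'\ge i}$ times a factor that does not depend on $j$. By \eqref{e:Slimit}, this determinant is $\prod_{l\ge i}S_{j,ll}+O_P(\nu^{-1/2}+T^{-1})$, since every other term in its expansion has at least two off-diagonal factors. The error is $o_P(T^{-1/2})$, because $a\to\infty$. The modified estimator is therefore $d_i^\circ+o_P(T^{-1/2})$. \hfill$\Box$

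\section{Proofs: Section \ref{s:disc}}

\noindent{\sc Proof of Theorem \ref{t:disc}}: The discrete coefficient at scale $s$ is $\sum_mh(sk-m)Y(m)$, where $h(y)=s^{-1/2}\int\varphi(t+y)\psi(t/s)dt$. The function $h$ is continuous and compactly supported, and $\wh h(x)=s^{1/2}\wh\varphi(x)\overline{\wh\psi(sx)}$. By Poisson summation, the transfer function $H_s(x)=\sum_mh(m)e^{-\ii mx}$ equals $\sum_p\wh h(x+2\pi p)$. The decay of $\wh\psi$ and \eqref{e:SF} give the filter estimate of Moulines et al.\ (2007a),
\begin{equation}\label{e:filter}
\big|s^{-1/2}H_s(x)-\wh\varphi(x)\overline{\wh\psi(sx)}\big|\le Cs^{-\alpha}|x|^{N_\psi},\qquad|x|\le\pi .
\end{equation}
In particular, $H_s$ vanishes to order $N_\psi$ at $0$, so the filter removes the polynomial in \eqref{e:harm}. Hence $r_i^a(j,k;j',k')=\int e^{\ii(2^jk-2^{j'}k')x}\phi^a_{jj'}(x)dx$, where
\[
\phi^a_{jj'}(x)=a^{-1}H_{a2^j}(x/a)\overline{H_{a2^{j'}}(x/a)}\,|x|^{-2d_i}\,\wt\gamma_i(x/a)\,\mathbf 1\{|x|\le\pi a\}
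\]
and $\wt\gamma_i(y)=|y|^{2d_i}\sum_p|y+2\pi p|^{-2d_i}\gamma_i(y+2\pi p)$. For $|y|\le\pi$, the terms with $p\ne0$ contribute $O(|y|^{2d_i})$ if $d_i>\frac12$. If $|d_i|<\frac12$, they contribute $O(|y|^{2d_i+2})$, because then $\gamma_i(y+2\pi p)\le Cy^2/p^2$. Thus $\wt\gamma_i(y)=\gamma_i(0)+O(|y|^{\beta_*})$.

Put $\epsilon=(1+|x|)/a$ and $\Psi(x)=|x|^{N_\psi}(1+|x|)^{-N_\psi-\alpha}$, so that $|u_j|\le C\Psi$. For $|x|\le\pi a$, we have $\epsilon\le1+\pi$. Since $N_\psi+\alpha>2$, \eqref{e:filter} gives
\[
a^{-1/2}H_{a2^j}(x/a)=\wh\varphi(x/a)\overline{u_j(x)}+O(\Psi(x)\epsilon^2).
\]
Also $|\wh\varphi(x/a)|^2=1+O(\epsilon^2)$, as $|\wh\varphi|^2$ is smooth and even. With $\phi_{jj'}^\infty=\overline{u_j}u_{j'}|x|^{-2d_i}\gamma_i(0)$, it follows that
\[
|\phi^a_{jj'}(x)-\phi^\infty_{jj'}(x)|\le C\Psi(x)^2|x|^{-2d_i}\epsilon^{\beta_*}\le Ca^{-\beta_*}(1+|x|)^{\beta_*-2\alpha-2d_1}.
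\]
The same bound holds for $|x|>\pi a$, where $\phi^a_{jj'}=0$ and $\epsilon>1$. By \eqref{e:bessel}, Proposition \ref{p:norm} holds with $\beta_*$. The other proofs use only that proposition, the form of $r_i^\infty$, the independence and Gaussianity of the sources, and the fact that $r_i^a$ depends on $k,k'$ through $2^jk-2^{j'}k'$. They apply unchanged. \hfill$\Box$

\end{document}
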